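\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{quest}[prop]{Question}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Odd-symplectic forms that bound on neither side}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every odd-symplectic form (or Hamiltonian structure) on a closed,
connected, orientable manifold of dimension at least three can be changed,
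inside any given ball and within its homotopy class, into one that has no
symplectic cobordism to a contact manifold or to the empty set, for either
orientation. In dimension three we obtain a $C^0$-open set of such forms.
This strengthens the answer of Geiges and Zehmisch to a question of Fish.
\end{abstract}

\maketitle

\section{Introduction}
J.~Fish and H.~Hofer~\cite{fiho23} proved that the Hamiltonian flow on a
compact regular energy level in $\R^4$ is never minimal. Their argument
uses holomorphic curves in the symplectic manifold surrounding the energy
level. One would therefore like to know which abstract Hamiltonian flows
occur on the boundary of a symplectic manifold of a suitable kind.

Throughout, $M$ is a closed, connected, orientable manifold of dimension
$2n-1\geq 3$. An \emph{odd-symplectic form} on $M$ is a closed $2$-form of
maximal rank. Two such forms are \emph{homotopic} if they are joined by a
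path of cohomologous odd-symplectic forms. A boundary component of a
symplectic manifold $(W,\Omega)$ will be called \emph{convex} if it is
strictly pseudoconvex for some $\Omega$-compatible almost complex structure.
This covers boundaries with an outward pointing Liouville vector field.
For $\dim W=4$ it means that $\Omega|_{\xi}>0$ for some positive contact
structure~$\xi$. The following question is recorded in~\cite{geze20}.

\begin{quest}[Fish]
\label{quest:Fish}
Given an odd-symplectic form $\omega$ on the oriented $3$-sphere, is there
a compact symplectic manifold $(W,\Omega)$ with
$\partial W=S^3\sqcup(-S^3)$, such that the first component is convex and
$\Omega$ restricts to $\omega$ on the second?
\end{quest}

H.~Geiges and K.~Zehmisch~\cite{geze20} answered this in the negative with
an infinite family of examples, on which Gompf's homotopy invariant $d_3$
takes the values $\frac12,\frac52,\frac92,\ldots$

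The characteristic foliation $\ker\omega$ does not depend on an orientation
of the manifold, so for dynamical purposes a cobordism on either side would
serve. One may also admit other contact manifolds at the far end, or none.
We study the forms for which even this much weaker request fails.

\begin{defn}
An odd-symplectic form $\omega$ on $M$ is \emph{bounding} if $M$ is a
boundary component of a compact symplectic manifold $(W,\Omega)$ with
$\Omega|_{TM}=\omega$, all of whose other boundary components, if any, are
convex. Here $W$ may induce either orientation on~$M$. Otherwise $\omega$ is
\emph{non-bounding}.
\end{defn}

A non-bounding form has neither a symplectic filling nor a symplectic cap.
Our main result says that such forms exist on every $3$-manifold $M$ and in
every homotopy class, and that they can be made to survive perturbation.

\begin{thm}
\label{thm:main}
Let $\dim M=3$, let $\omega$ be any odd-symplectic form on~$M$, and let
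$U\subset M$ be open and non-empty. There is an odd-symplectic form
$\tilde{\omega}$, homotopic to $\omega$ and equal to $\omega$ outside~$U$,
such that every closed $2$-form sufficiently $C^0$-close to $\tilde{\omega}$
is non-bounding.
\end{thm}

In particular, for every value $d_3\in\Z+\frac12$ there is a non-empty
$C^0$-open set of forms on $S^3$ for which Question~\ref{quest:Fish} has a
negative answer with both orientations. A different construction works in
all dimensions.

\begin{thm}
\label{thm:high}
Let $\omega$ be an odd-symplectic form on~$M$, in any dimension
$2n-1\geq 3$, and let $U\subset M$ be open and non-empty. There is a
non-bounding form that is homotopic to $\omega$ and equal to $\omega$
outside~$U$.
\end{thm}

We also determine in which first order Sobolev norms the modification can
be made small.

\begin{thm}
\label{thm:dense}
Let $1\leq p\leq\infty$. In any homotopy class of odd-symplectic forms
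on~$M$, the non-bounding forms are $W^{1,p}$-dense if and only if
$p\leq\dim M$.
\end{thm}

The only holomorphic curves in the proof of Theorem~\ref{thm:main} are
closed spheres in a $4$-manifold. For $\dim M\geq 7$, the other two theorems
rely on the Gromov--Witten theory of general symplectic manifolds, in the
form of Theorem~\ref{thm:GW} below. We do not know whether the non-bounding
forms have interior points when $\dim M\geq 5$.

Before~\cite{geze20}, K.~Cieliebak and E.~Volkov~\cite[Corollary~6.21]{civo15}
had found a form on $S^3$ without a topologically trivial cobordism to the
standard sphere. Their example and those of~\cite{geze20} are, by
construction, boundaries of compact symplectic manifolds, so all of them are
bounding. Further one-sided examples are given by $\rmd\alpha$ for a negative
overtwisted contact form~$\alpha$, by the theorem of Eliashberg and
Gromov~\cite{elia90,grom85}. These are bounding too, as a piece of the
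symplectisation shows. The difficulty is a general one: if one rules out
fillings on one side by building a cobordism to a non-fillable contact
manifold on the other, one has proved the form to be bounding. We are not
aware of any earlier non-bounding example.

Several ingredients of our proofs are borrowed. Spheres of square zero are
used as by Gromov~\cite{grom85} and McDuff~\cite{mcdu90,mcdu91}, and their
area serves to measure the size of an end as in~\cite{geze12,suze17}.
The description of $T^2$-invariant forms by plane curves is taken
from~\cite{civo15}. That rotation along a family of tori gives rise to
symplectic spheres in a cobordism was discovered by Gay~\cite{gay06}, see
also~\cite{wend13}. The proof of Theorem~\ref{thm:high} adapts the infinite
chain of cobordisms of Albers, Bramham and Wendl~\cite{abw10}.

\section{Idea of the construction}
\label{section:idea}
An immersed plane arc defines an odd-symplectic form on the product of an
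interval with~$T^2$. We insert into such an arc a long, flat loop of small
height, which we call a \emph{curl}. On the outer side of a curl one can
attach a symplectic collar containing a sphere of square zero, whose area
is slightly larger than the height. On the inner side one can attach a
collar from which a $2$-torus is missing. A holomorphic curve that approaches
this torus has to cross the curl, and each crossing costs an area almost
equal to the height. In all other directions the collars are too thick
for small spheres to cross.

We use one curl facing one way and five curls facing the other way. The five
are higher than the first, but less than twice as high. Suppose the
resulting form bounds, and attach the collar on the free side. Every family
of small holomorphic spheres must then escape to a missing torus.
For one orientation, the spheres of the low curl are too small to cross a
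high curl. For the other, five mutually disjoint families must all escape
through the low curl. Since no sphere can cross it twice, each family fills
one of four fixed open sets, and so two families intersect.

The curls and collars are described in Section~\ref{section:toric}, the
holomorphic spheres are studied in Section~\ref{section:spheres}, and
Theorem~\ref{thm:main} is proved in Section~\ref{section:proof}.

In higher dimensions distinct families of spheres need not be disjoint.
In Section~\ref{section:high} we insert instead a small plug together with
its exact mirror image. In an infinite chain of copies of a putative filling
all plugs but one cancel in pairs, and the spheres coming from the remaining
one cannot escape. Section~\ref{section:dense} contains the proof of
Theorem~\ref{thm:dense}.

We shall use four standard facts.
\begin{itemize}
\item[(G)] Near a hypersurface, a symplectic form is determined by its
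restriction~$\omega$. A model is $\omega+\rmd(t\lambda)$, where the $1$-form
$\lambda$ is non-zero on $\ker\omega$. Hence symplectic manifolds can be
glued along boundary components on which they induce the same $2$-form and
opposite orientations.
\item[(H)] Cohomologous odd-symplectic forms on $M$ are homotopic if they
can be joined through not necessarily closed $2$-forms of maximal rank.
This is McDuff's $h$-principle~\cite{mcdu87}, see~\cite[Section~2]{civo15}.
\item[(M)] Let $V$ be a neighbourhood of a compact set $B$ in a symplectic
manifold with a tame almost complex structure~$J$. There is an $\hbar>0$,
depending only on the data on~$V$, such that each non-constant closed
$J$-curve meeting $B$ has area at least $\hbar$ inside~$V$. In flat $\C^n$,
a proper holomorphic curve through the centre of a ball of radius $r$ has
area at least $\pi r^2$. See~\cite{siko94}.
\item[(C)] By the maximum principle, a compact strictly pseudoconvex
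boundary has an open collar that no non-constant closed holomorphic curve
enters.
\end{itemize}

\section{Toric description of the examples}
\label{section:toric}
Let $\dim M=3$. We may assume that $U$ is the interior of an embedded closed
ball, and we are free to multiply $\omega$ by a positive constant.

\subsection{Six toric pieces}
Let $T^2=\R^2/\Z^2$, and equip $\R^2\times T^2$ with the symplectic form
$\rmd x\wedge\rmd\theta_1+\rmd y\wedge\rmd\theta_2$. By pull-back, a surface
$\Sigma$ immersed in $\R^2$ defines a symplectic manifold $\Sigma\times T^2$,
and an immersed arc $h=(h_1,h_2)\co I\to\R^2$ defines the odd-symplectic form
\[ \omega_h=\rmd h_1\wedge\rmd\theta_1+\rmd h_2\wedge\rmd\theta_2\]
on $I\times T^2$. Set $I=[-6,6]$, and fix a smooth even function
$k\co I\to[0,2]$ with $k(x)=0$ for $|x|\leq 3$ and $k(x)=2$ for $|x|\geq 4$.

\begin{lem}
\label{lem:pieces}
After rescaling $\omega$ and changing it by a homotopy supported in~$U$,
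there are a symplectic form on $M\times[-1,1]$ restricting to $\omega$ on
$M\times\{0\}$ and disjoint compact sets $A_0,\ldots,A_5\subset U$ such that
each $A_i\times[-1,1]$ is symplectomorphic to
\[ \bigl\{x\in I,\ |y-k(x)|\leq 1\bigr\}\times T^2.\]
The collar coordinate is $t=y-k(x)$ for $i=0$, and $t=k(x)-y$ for $i\geq 1$.
\end{lem}

\begin{proof}
Choose a smooth function $f$ on $[0,100]$, positive except for a simple zero
at~$100$. We require that over six disjoint intervals in $(0,100)$ we have
$f>1$, and that the graph of $f$ is a translate of the graph of $k$ over the
first interval and of the graph of $-k$ over the other five. In the
action-angle coordinates $x=\pi|z_1|^2$, $y=\pi|z_2|^2$,
$\theta_j=\arg(z_j)/2\pi$ on~$\C^2$, the equation $y=f(x)$ defines the
boundary of a smooth $4$-ball.

Take a symplectic collar $M\times(-\delta,\delta)$ as in~(G). After rescaling,
$U\times(0,\delta)$ contains a Darboux ball large enough to contain
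$\{x\leq 100,\ y\leq f(x)+1\}$. Join the sphere $\{y=f(x)\}$ to
$M\times\{0\}$ by a thin tube that avoids the sets $\{|y-f(x)|\leq 1\}$ over
the six intervals. The resulting hypersurface is obtained from
$M\times\{0\}$ by an isotopy of embeddings supported in~$U$. Pulling back
the symplectic form gives the homotopy.

The vertical collars of the six pieces extend to a tubular neighbourhood
$M\times[-1,1]$ of the new hypersurface. The required coordinates are obtained
by translations, followed for $i\geq 1$ by the symplectomorphism that changes
the signs of $x,y,\theta_1,\theta_2$.
\end{proof}

From now on $\omega$ is as in this lemma. On $A_i=I\times T^2$ it is defined
by the arc $h^0(s)=(s,k(s))$.

\subsection{The curls}
Let $0<\eps<1/300$. Fix a smooth function $\chi\co I\to[0,1]$ with $\chi=1$
for $|x|\leq 4$ and $\chi=0$ for $|x|\geq 5$, and set
$k_{\eps}=k+\eps\chi>0$. For $m\in\{30,40\}$ choose a compact convex disc
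$R_m$ with smooth boundary such that
\[ [-\tfrac32,\tfrac32]\times[\eps,m\eps]\subset R_m\subset
[-2,2]\times[\eps,m\eps].\]
The \emph{curl of type $m$} is the immersed arc $h$ that follows the graph of
$k_{\eps}$ from the left up to the point $(0,\eps)$, runs once anticlockwise
around $\partial R_m$, and continues along the graph. We parametrise it by
$s\in I$ such that $h=h^0$ for $|s|\geq 5$.

Define $\omega_{\eps}$ by replacing $h^0$ with the curl of type $30$ on $A_0$,
and with the curl of type $40$ on $A_1,\ldots,A_5$. For small $\eps$ this
will be the form $\tilde{\omega}$ of Theorem~\ref{thm:main}.

\begin{lem}
\label{lem:homotopic}
The form $\omega_{\eps}$ is homotopic to~$\omega$.
\end{lem}

\begin{proof}
On each $A_i$ the difference has the primitive
$\sum_j(h_j-h^0_j)\,\rmd\theta_j$, which vanishes near $\partial A_i$.
So the forms are cohomologous. A nowhere vanishing $T^2$-invariant $2$-form
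on $I\times T^2$ is a path in $\R^3\setminus\{0\}$, and this space is simply
connected. Now apply~(H).
\end{proof}

\subsection{Inner and outer collars}
We build two symplectic manifolds along a curl of type~$m$. Over
$|x|\geq 5$ they agree with the upper and the lower half, respectively, of
$\{|y-k(x)|<1\}\times T^2$.

\smallskip
\noindent\emph{The inner collar.}
Take the disjoint union of $R_m$ and
\[ P_+=\bigl\{x\in I,\ k_{\eps}(x)\leq y<k(x)+1\bigr\}.\]
Remove the point $(0,10\eps)$ from both, and slit both along
$\{0\}\times[\eps,10\eps)$. Glue the left bank of each slit to the right
bank of the other. The result is a surface $\Sigma$ immersed in~$\R^2$, with
one puncture of total angle~$4\pi$. Apart from the sides $x=\pm 6$, its
boundary is the curl. The inner collar is $\Sigma\times T^2$.

On the inner collar we use the functions $u=x/\eps$ and $v=y/\eps$. The
rectangle $\{|u|\leq 201,\ 2\leq v\leq m-1\}$ lies in the interior of both
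$R_m$ and $P_+$. Over this rectangle, $\Sigma$ is the double cover branched at
$(u,v)=(0,10)$, with the branch point removed. Let $\widehat{E}$ be the
corresponding part of the inner collar. It carries the compatible complex
structure for which
\[ w=(w_1,w_2)=(u+\rmi\theta_1,\,v+\rmi\theta_2)\co
\widehat{E}\longrightarrow(\C/\rmi\Z)^2\]
is holomorphic, and its symplectic form is $\eps$ times the pull-back of the
flat K\"ahler form. We call the open set
\[ E=\bigl\{|u|<200,\ 3<v<m-2\bigr\}\subset\widehat{E}\]
a \emph{cell of type~$m$}, and write $E(a)=E\cap\{|u|<a\}$.

\smallskip
\noindent\emph{The outer collar.}
This depends on a number $c>m\eps$. Take the disjoint union of
\[ Q=\bigl([-3,3]\times[0,c]\bigr)\setminus\Int R_m\]
and
\[ P_-=\bigl\{x\in I,\ k(x)-1<y\leq k_{\eps}(x),\ y\geq 0\bigr\}.\]
Cut both along $\{0\}\times[0,\eps]$ and glue crosswise as before. Again the
curl is part of the boundary. In the product of this surface with $T^2$,
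collapse the $\theta_2$-circles over the edges $y=0$ of $P_-$ and $y=0,c$
of~$Q$, and the $\theta_1$-circles over the edges $x=\pm 3$ of~$Q$.

This gives a smooth symplectic manifold. Indeed, $Q$ yields a subset of the
toric manifold $S^2\times S^2$, the surface $P_-$ yields a subset of
$\R\times S^1\times\C$, and the two agree near the solid torus along which
they are cut. Apart from the sides $x=\pm 6$, the only boundary left is the
one over the curl. The equations $x=5/2$, $\theta_1=0$ define, over~$Q$, an
embedded symplectic sphere of square zero and area~$c$.

\smallskip
We now define two connected, non-compact symplectic manifolds
$(Z_{\pm},\Omega)$ with boundary $(M,\omega_{\eps})$. They induce opposite
orientations on~$M$.
\begin{itemize}
\item[$Z_-$:] In $M\times(-1,0]$, replace the part over $A_0$ by the outer
collar with $c=31\eps$, and the parts over $A_1,\ldots,A_5$ by inner collars.
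This manifold contains a sphere $S_0$ of area $31\eps$ and five cells of
type~$40$.
\item[$Z_+$:] In $M\times[0,1)$, replace the part over $A_0$ by the inner
collar, and the part over $A_i$, $i\geq 1$, by the outer collar with
$c=(40+i)\eps$. This manifold contains one cell of type $30$ and disjoint
spheres $S_1,\ldots,S_5$ of areas $41\eps,\ldots,45\eps$.
\end{itemize}

Conditions on $t$ will always refer to points in the unchanged part of the
collar or over~$P_{\pm}$, never to points over $R_m$ or~$Q$. With this
convention, consider the compact subsets
\[ B_{\pm}=\bigl\{|t|=\tfrac12\bigr\}\subset
V_{\pm}=\bigl\{\tfrac14\leq|t|\leq\tfrac34\bigr\}\subset Z_{\pm}.\]
We call $B_{\pm}$ the \emph{barrier}. Its neighbourhood $V_{\pm}$ is disjoint
from the sets $\widehat{E}$ and the spheres~$S_i$, and
\emph{it does not depend on~$\eps$}. Fix a compatible almost complex
structure $J$ on~$V_{\pm}$, let $\hbar$ be a constant as in (M) for both
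barriers, and then fix $\eps$ such that, in addition,
\begin{equation}
\label{eqn:eps}
90\eps<\hbar.
\end{equation}

\begin{lem}
\label{lem:perturb}
Every closed $2$-form $\omega'$ sufficiently $C^0$-close to $\omega_{\eps}$
is the restriction of a symplectic form $\Omega'$ on $Z_{\pm}$ that induces
the same orientation as~$\Omega$, equals $\Omega$ near the sets $\widehat{E}$
and the spheres~$S_i$, and satisfies $\Omega'\geq\Omega/2$ on $J$-complex
lines in~$V_{\pm}$.
\end{lem}

\begin{proof}
Represent a basis of $H^2(M;\R)$ by closed forms vanishing on the ball~$U$.
Write $\omega'-\omega_{\eps}=\kappa+\rmd\beta$ with $\kappa$ in their span
and $\beta$ coexact. By Hodge theory and the embedding
$W^{1,4}\subset C^0$, the $C^0$-norms of $\kappa$, $\beta$ and $\rmd\beta$ are
at most a constant times $\|\omega'-\omega_{\eps}\|_{C^0}$.
Extend $\kappa$ to $Z_{\pm}$ by pull-back over $M\setminus U$ and by zero
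elsewhere. Pull $\beta$ back to a fixed thin collar of $\partial Z_{\pm}$ whose
closure misses the $\widehat{E}$ and the~$S_i$. Let $\rho$ be a fixed cut-off
function supported in this collar and equal to $1$ near the boundary. Then
$\Omega'=\Omega+\kappa+\rmd(\rho\beta)$ is as required.
\end{proof}

\section{Holomorphic spheres of square zero}
\label{section:spheres}
Let $X$ be a symplectic $4$-manifold without boundary, not necessarily
compact, with a tame almost complex structure~$J$. We use Gromov compactness,
positivity of intersections and the adjunction formula~\cite{mcsa12}. We also
use automatic transversality: any embedded $J$-sphere of square zero has a
neighbourhood foliated by such spheres, see~\cite{hls97}
and~\cite[Chapter~2]{wend18}. No genericity of $J$ is needed.

\subsection{Sweeping out an open set}
Let $\Delta\subset X$ be the union of all simple $J$-spheres of negative
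square. A homology class contains at most one such sphere, so $\Delta$ is a
countable union of smooth images of surfaces. By transversality, for each
connected open set $O\subset X$ the set $O\setminus\Delta$ is path-connected
and dense in~$O$.

For an embedded $J$-sphere $S$ of square zero, let $\MM(S)$ be the connected
component of $S$ in the space of unparametrised embedded $J$-spheres. The next
lemma is a local form of an argument of McDuff~\cite{mcdu90}.

\begin{lem}
\label{lem:sweep}
Let $O\subset X$ be open and connected. Suppose that some sphere in $\MM(S)$
meets~$O$, and that all those meeting $O$ lie in one compact subset of~$X$.
Then every point of $O\setminus\Delta$ lies on a sphere in $\MM(S)$.
\end{lem}

\begin{proof}
The union of the spheres in $\MM(S)$ is open, so it meets $O\setminus\Delta$.
We show that its intersection with $O\setminus\Delta$ is relatively closed.
Let $q_{\nu}\to q\in O\setminus\Delta$ with $q_{\nu}\in C_{\nu}\in\MM(S)$.
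A subsequence of the $C_{\nu}$ converges to a connected cycle $\sum_a m_aC^a$
through~$q$, where the $C^a$ are distinct simple spheres and $m_a\geq 1$.
The numbers $S\bullet C^a$ are non-negative and
$\sum_a m_a\,S\bullet C^a=0$, so all of them vanish. If there were more than
one~$C^a$, connectedness would give
\[ m_a\,C^a\bullet C^a=-\sum_{b\neq a}m_b\,C^a\bullet C^b<0\]
for each~$a$, and hence $q\in\Delta$.

So the limit is $\ell C$ for a simple sphere $C$ of square zero. We have
$\ell\,c_1(C)=2$, and adjunction gives $c_1(C)=2-2\delta(C)$, where
$\delta(C)\geq 0$ counts singularities. Thus $\ell=1$ and $C$ is embedded.
For large~$\nu$, the sphere $C_{\nu}$ meets a leaf of the foliation near~$C$,
and by positivity of intersections it equals that leaf. Hence $C\in\MM(S)$.
\end{proof}

Taking $O=X$ we see: \emph{if $X$ is connected and non-compact, the spheres in
$\MM(S)$ do not all lie in one compact set.}

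\subsection{Crossing a cell}
Suppose now that $X$ contains $\widehat{E}$ as a closed subset, with its
symplectic and complex structure, where $E$ is a cell of type~$m$. A
\emph{strand} of an embedded $J$-sphere $C$ is a connected component of
$C\cap E$ that meets $E(100)$.

\begin{lem}
\label{lem:strand}
Let $G$ be a strand of an embedded $J$-sphere $C$ of area at most~$45\eps$.
\begin{itemize}
\item[(i)] The function $u$ varies by at most $60$ on~$G$.
\item[(ii)] The function $w_2$ maps $G$ onto the annulus $\{3<v<m-2\}$.
In particular, $G$ has area at least $(m-5)\eps$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Otherwise $G$ contains $60$ points whose $u$-values differ pairwise by at
least~$1$. The open balls of radius $1/2$ about their images in
$(\C/\rmi\Z)^2$ are embedded, disjoint, and contained in
$\{|u|<201,\ 2<v<m-1\}$. Since $C\cap\widehat{E}$ is compact, $w|_C$ is proper
over each ball. By~(M), the area of $C$ is at least
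$60\eps\cdot\pi/4>45\eps$, a contradiction.

(ii) By (i) we have $|u|\leq 160$ on~$G$. For $3<v_0\leq v_1<m-2$, the subset
$\{|u|\leq 160,\ v_0\leq v\leq v_1\}$ of $E$ is closed in~$X$, so it meets $G$
in a compact set. Thus $w_2$ is a proper holomorphic map from $G$ to the
annulus. If it were constant, $G$ would be compact and hence equal to~$C$.
This is impossible, since the symplectic form is exact on~$E$. So $w_2$ is
onto, and the area of $G$ is at least
$\eps\int_G\rmd v\wedge\rmd\theta_2\geq(m-5)\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{section:proof}
By Lemmata \ref{lem:pieces} and~\ref{lem:homotopic} it remains to show that
each $\omega'$ as in Lemma~\ref{lem:perturb} is non-bounding. Assume that it
bounds~$W$, which we may take to be connected. Glue to $W$ that one of
$(Z_{\pm},\Omega')$ which induces the opposite orientation on~$M$, and delete
the convex boundary components. The result is a connected, non-compact
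symplectic $4$-manifold $X$ without boundary.

Choose a tame almost complex structure $J$ on $X$ that agrees with the given
ones on $V_{\pm}$, on the sets $\widehat{E}$ and near the convex boundary, and
that makes the spheres $S_i$ holomorphic. Write $\MM_i=\MM(S_i)$. By
(\ref{eqn:eps}) and Lemma~\ref{lem:perturb}, no $J$-sphere of area at most
$45\eps$ meets the barrier. As $\MM_i$ is connected, none of its members
enters $\{|t|>1/2\}$. Nor do they enter the collars provided by~(C).
Let $K$ be the complement in $X$ of these collars, of $\{|t|>1/2\}$, and of the
sets $E(10)$ in all cells. Then $K$ is compact, and
\begin{equation}
\label{eqn:K}
\text{a sphere in $\MM_i$ that misses every $E(10)$ lies in $K$.}
\end{equation}

\smallskip
\noindent\emph{Case 1: $X$ contains $Z_-$.}
The cells have type~$40$, so by Lemma~\ref{lem:strand} a strand has area at
least $35\eps$. The spheres in $\MM_0$ have area $31\eps$, and therefore have no
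strands. By (\ref{eqn:K}) they all lie in~$K$, contradicting
Lemma~\ref{lem:sweep}.

\smallskip
\noindent\emph{Case 2: $X$ contains $Z_+$.}
There is a single cell~$E$, of type~$30$. A strand has area at least $25\eps$,
so each sphere in $\MM_1,\ldots,\MM_5$ has at most one strand. The open set
\[ O=E\cap\{70<|u|<100\}\]
lies over two rectangles that do not contain the branch point. Hence it has
four components $O_1,\ldots,O_4$.

We claim that each $\MM_i$ contains a sphere meeting~$O$. Suppose not. A strand
of a sphere in $\MM_i$ is then contained in $\{|u|\leq 70\}$, and by
Lemma~\ref{lem:strand}(ii) it meets the compact set
\[ F=E\cap\{|u|\leq 70,\ v=20\}\subset E(100).\]
So a sphere in $\MM_i$ meets the open set $E(100)$ if and only if it meets~$F$.
The spheres that do so form an open and closed subset of $\MM_i$ not
containing~$S_i$, which must be empty. By (\ref{eqn:K}), this contradicts
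Lemma~\ref{lem:sweep}, and the claim follows.

Next, let $C\in\MM_i$ be any sphere meeting~$O$. Its only strand contains a
point with $|u|>70$, so by Lemma~\ref{lem:strand}(i) we have $|u|>10$ on the
whole strand. Hence $C$ misses $E(10)$ and lies in~$K$. We may therefore apply
Lemma~\ref{lem:sweep} to a component of $O$ met by~$\MM_i$. It shows that for
each $i\in\{1,\ldots,5\}$ there is a $j\in\{1,\ldots,4\}$ such that the spheres
in $\MM_i$ cover $O_j\setminus\Delta$.

Two indices $i\neq i'$ have the same~$j$, so there are spheres $C\in\MM_i$ and
$C'\in\MM_{i'}$ with a common point. They are distinct, because their areas
differ. Thus $C\bullet C'>0$. But $C\bullet C'=S_i\bullet S_{i'}=0$, since
$S_i$ and $S_{i'}$ are disjoint. This contradiction proves
Theorem~\ref{thm:main}.\qed

\begin{rem}
Given finitely many closed, oriented odd-symplectic $3$-manifolds, one may
also allow $W$ to have any number of copies of them, with either orientation,
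as further boundary components. Attach fixed collars to these components,
place a barrier in the middle of each, and decrease $\hbar$ accordingly before
choosing~$\eps$. So no choice of a fixed odd-symplectic target repairs
Question~\ref{quest:Fish}.
\end{rem}

\section{Examples in all dimensions}
\label{section:high}
In place of Lemma~\ref{lem:sweep} we use the following known result.

\begin{thm}
\label{thm:GW}
Let $X$ be a connected symplectic $2n$-manifold without boundary, and $J$ a
compatible almost complex structure that is the standard one on an open
subset $S^2\times B$, where $B\subset\C^{n-1}$ is a ball about~$0$. Suppose that
all stable $J$-spheres in the class $A=[S^2\times\{0\}]$ lie in one compact
set, and that $S^2\times\{0\}$ is the only one through some given point.
Then every point of $X$ lies on a stable $J$-sphere of class~$A$.
In particular, $X$ is compact.
\end{thm}

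This expresses that the genus zero Gromov--Witten invariant of $A$ with one
point constraint, here equal to~$1$, does not depend on the point. For
$2n\leq 6$ the manifold is semipositive and classical transversality
suffices~\cite{mcsa12}. In general one uses the polyfold theory of Hofer,
Wysocki and Zehnder~\cite{hwz17}. In these sources the target is closed, which
serves to make the moduli space compact; here that follows from the
hypothesis. The argument for such a fibre class in a non-compact target is
carried out by Suhr and Zehmisch~\cite{suze17}.

\subsection{A handle of length zero}
Write $(z,x,y)$ for the points of $\R^{2n}=\C^{n-1}\times\R^2$, and
$\Omega_0=\omega_0+\rmd x\wedge\rmd y$ for the standard symplectic form. The
hyperplane $\R^{2n-1}=\{y=0\}$ with the form $\omega_0$ is the local model for
all odd-symplectic forms. Set $D_r=\{|z|\leq r,\ |x|\leq r\}\subset\R^{2n-1}$.
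A \emph{plug} is an odd-symplectic form on $\R^{2n-1}$ equal to $\omega_0$
outside~$D_1$; no condition is placed on its dynamics. We orient $\R^{2n-1}$ as
the boundary of $\{y\leq 0\}$.

\begin{lem}
\label{lem:neck}
Let $(W,\Omega)$ be a symplectic manifold, $\sigma$ a plug, and
$\phi_{\pm}\co D_3\to\partial W$ disjoint embeddings with
$\phi_{\pm}^*\Omega=\sigma$, where $\phi_+$ preserves and $\phi_-$ reverses
orientation. By identifying $\phi_+(D_2)$ with $\phi_-(D_2)$ and adding a
compact set one obtains a symplectic manifold whose boundary is the connected
sum of $\partial W$ along $\phi_+$ and~$\phi_-$. The tube that replaces the two
boxes $\phi_{\pm}(D_3)$, with its odd-symplectic form, is independent of $W$
and~$\sigma$.
\end{lem}

\begin{proof}
Choose a smooth function $g_0$ with $g_0=0$ on $[0,2]$, $g_0'>0$ on
$(2,\infty)$, and $g_0(3)=1$. Put $G(z)=g_0(|z|)$ and
$g(z,x)=G(z)+g_0(|x|)$. Let $\psi^s$ be the flow of the vector field $X_G$
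defined by $\omega_0(X_G,\,.\,)=-\rmd G$; it preserves~$|z|$. The maps
\[ \iota_{\pm}(z,x)=\bigl(\psi^{\pm x}(z),\,x,\,\pm g(z,x)\bigr)\]
parametrise the graphs $\{y=\pm g\}$ over~$D_3$. They equal the inclusion
on~$D_2$, and
\[ \iota_{\pm}^*\Omega_0=(\omega_0\mp\rmd x\wedge\rmd G)
\pm\rmd x\wedge\rmd G=\omega_0.\]
Near $D_1\times\{0\}$ replace $\Omega_0$ by $\sigma-\rmd(y\lambda)$, where
$\lambda$ is non-zero on $\ker\sigma$ and equals $\rmd x$ outside~$D_1$.
Then both $\iota_{\pm}$ induce~$\sigma$. By~(G), we can identify $W$ near
$\phi_+(D_3)$ with $\{y\leq -g\}$ near $\iota_-(D_3)$, and $W$ near
$\phi_-(D_3)$ with $\{y\geq g\}$ near $\iota_+(D_3)$. These two regions meet
precisely in~$D_2$.

Let $\tau\co\R\to(0,\infty)$ be smooth and convex, with $\tau(y)=|y|$ for
$|y|\geq 1/2$. Add the compact set
$\{|y|\leq g\leq\tau(y),\ |y|\leq 1/2\}$. The union is modelled on
$\{g\leq\tau(y)\}$. Its boundary $\{g=\tau(y)\}$ is smooth, since
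$\rmd g\neq 0$ where $g>0$. It is disjoint from $D_2\times\R$, so its
odd-symplectic form is induced by~$\Omega_0$.
\end{proof}

\subsection{A plug and its mirror image}
Give $S^2\times\CP^{n-1}$ a product symplectic form for which $S^2$ has area
$a$ and $\CP^{n-1}$ contains a closed Darboux ball $\overline{B}$ of radius $r$
with $\pi r^2=2a$. Remove an open round Darboux ball whose closure is disjoint
from $S^2\times\overline{B}$ and from $H=\{*\}\times\CP^{n-1}$. After rescaling,
the boundary sphere contains a copy of $(D_3,\omega_0)$. By
Lemma~\ref{lem:neck} for the trivial plug~$\omega_0$, we can join this manifold
to the half-space $\{y\geq 0\}$.

We obtain a connected symplectic manifold $Z$ that agrees with the half-space
outside a compact set. Its boundary $\R^{2n-1}\# S^{2n-1}$ is identified with
$\R^{2n-1}$ by a diffeomorphism that is the identity near infinity. After
rescaling once more, the form on $\partial Z$ is a plug~$\sigma$, and $Z$ agrees
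with the half-space outside $D_1\times[0,1]$. We still write $a$ for the area
of~$S^2$.

For $0<\eps<1$, let $\sigma_{\eps}$ be the plug whose coefficients at $q$ are
those of $\sigma$ at~$q/\eps$. It is the boundary of the manifold $Z_{\eps}$
obtained from $Z$ by multiplying the symplectic form by~$\eps^2$. This manifold
agrees with the half-space outside $D_{\eps}\times[0,\eps]$, and its spheres have
area~$a\eps^2$.

Now let $(M,\omega)$ and $U$ be as in Theorem~\ref{thm:high}. After rescaling
$\omega$, we may assume that $U$ contains $(D_{10},\omega_0)$. Define
$\phi_{\pm}\co D_3\to U$ by $\phi_{\pm}(z,x)=(z,\pm(x+5))$. Both maps
preserve~$\omega_0$, and they have opposite orientations. For the rest of the
paper, $\omega_{\eps}$ denotes the form with
$\phi_{\pm}^*\omega_{\eps}=\sigma_{\eps}$ that equals $\omega$ outside the two
boxes.

\begin{lem}
\label{lem:mirror}
The form $\omega_{\eps}$ is homotopic to~$\omega$.
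\end{lem}

\begin{proof}
The forms are cohomologous, since $H^2_c(\R^{2n-1})=0$. Let $\mathcal{A}$ be the
space of skew forms of maximal rank on the vector space $\R^{2n-1}$. The plug
defines a class $[\sigma]\in\pi_{2n-1}(\mathcal{A},\omega_0)$. Its mirror image
under $\varrho(z,x)=(z,-x)$ is obtained by letting $\varrho$ act on both the
domain and the target~$\mathcal{A}$. On the domain it has degree~$-1$. On
$\mathcal{A}$ it acts like $-\varrho$, which is joined to the identity by the maps
$(z,x)\mapsto(\rme^{\rmi s}z,x)$, and these fix~$\omega_0$. So the mirror image
has class $-[\sigma]$, and the two plugs cancel in~$D_{10}$. Now apply~(H).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:high}}
We show that $\omega_{\eps}$ is non-bounding for all sufficiently
small~$\eps$. Orient $M$ such that $\phi_+$ preserves orientation. It suffices to
exclude manifolds $W$ inducing this orientation, because for the other one we can
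exchange $\phi_+$ and~$\phi_-$.

We first fix data that depend on neither $W$ nor~$\eps$. Take copies
$M_0,M_1,\ldots$ of $(M,\omega)$, and join the box $\phi_-$ of $M_j$ to the box
$\phi_+$ of $M_{j+1}$ by the tube of Lemma~\ref{lem:neck}. This gives an
odd-symplectic manifold $(M^{\infty},\omega^{\infty})$ that is periodic outside a
compact set. It has one unused box, namely $\phi_+$ in~$M_0$. By periodicity there
is a symplectic collar
\[ \bigl(M^{\infty}\times[0,4\delta),\ \omega^{\infty}+\rmd(t\lambda)\bigr)\]
of uniform width, where $\lambda$ is periodic outside a compact set and equals
$-\rmd x$ on the unused box. Over that box the collar is a part of the half-space,
with $t=y$. Fix a compatible almost complex structure on
$\{\delta\leq t\leq 3\delta\}$, periodic outside a compact set. By (M) and
periodicity, there is an $\hbar>0$ such that non-constant closed curves meeting the
barrier $\{t=2\delta\}$ have area at least~$\hbar$. Now let $\eps<\min(\delta,1)$
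and $a\eps^2<\hbar$.

Assume that $\omega_{\eps}$ bounds a connected manifold $W$ inducing the chosen
orientation. Take copies $W_0,W_1,\ldots$, and use Lemma~\ref{lem:neck} to join
$\phi_-$ in $W_j$ to $\phi_+$ in~$W_{j+1}$. Apart from convex components, the
boundary of this chain is $(M^{\infty},\omega^{\infty})$ with a single plug
$\sigma_{\eps}$, in the unused box. Attach the collar above, with
$D_{\eps}\times[0,\eps]$ replaced by the corresponding part of~$Z_{\eps}$, and
delete the convex boundary. We get a connected, non-compact symplectic
manifold~$X$ without boundary. Extend the almost complex structure to a compatible
$J$ on $X$ that is periodic outside a compact set, standard on
$S^2\times B\subset Z_{\eps}$, and makes the convex boundary strictly pseudoconvex.

We check the hypotheses of Theorem~\ref{thm:GW}. Since $A\bullet H=1$, a stable
sphere of class $A$ meets the compact set~$H$. It is connected and has area
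$a\eps^2<\hbar$, so it stays below the barrier. By~(C), it avoids the collars of
the convex boundary. What remains of $X$ consists of a compact set followed by a
chain of identical compact pieces. By~(M), crossing one piece costs a fixed
positive area. This area may depend on~$W$, but in any case only a bounded number
of pieces can be reached. So all stable spheres of class $A$ lie in one compact
set.

Finally, consider a non-constant component of such a stable sphere through a
point of $S^2\times\{0\}$. Over $S^2\times B$, its projection to $B$ is proper and
holomorphic. If the projection were non-constant near that point, the area would
be at least $2a\eps^2$ by~(M). Hence the component covers $S^2\times\{0\}$. For
reasons of area it does so once, and there are no other components.

Theorem~\ref{thm:GW} now says that $X$ is compact, which is false. Together with
Lemma~\ref{lem:mirror}, this proves Theorem~\ref{thm:high}.\qed

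\section{On the density of the examples}
\label{section:dense}
We end with the proof of Theorem~\ref{thm:dense}. Write $d=\dim M$, and let
$\omega$ be a form in the given homotopy class.

For $p\leq d$ it suffices to treat $p=d$. The forms $\omega_{\eps}$ of
Section~\ref{section:high} do not converge to $\omega$ in $W^{1,d}$, because
$\|\nabla\sigma_{\eps}\|_{L^d}$ is independent of~$\eps$. We correct this by a
diffeomorphism. Let $0<\eta<1$, and choose a smooth non-decreasing function $\rho$
with $\rho=\eta$ on $(-\infty,-2]$ and $\rho=1$ on $[-1,\infty)$. For $L\geq 1$ the
radial map
\[ \Phi(q)=\rho\bigl(L^{-1}\log|q|\bigr)\,q\]
is a diffeomorphism of $\R^d$, isotopic to the identity with support in
$\{|q|\leq\rme^{-L}\}$. Pull $\omega_{\eps}$ back by $\Phi$ in both boxes. For
small $\eps$ the result is non-bounding and homotopic to~$\omega$, and in each box
it differs from $\omega$ by
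\[ \Phi^*\sigma_{\eps}-\omega_0=(\Phi^*\omega_0-\omega_0)+
\eta^2(\sigma_{\eps/\eta}-\omega_0).\]
The first summand is bounded uniformly in $L$ and supported in
$\{|q|\leq\rme^{-L}\}$. Its derivative is $O(1/(L|q|))$ on
$\{\rme^{-2L}\leq|q|\leq\rme^{-L}\}$ and zero elsewhere, so the $d$-th power of the
derivative has integral $O(L^{1-d})$. The $W^{1,d}$-norm of the second summand is
$O(\eta^2)$. Choosing first $\eta$ small, then $L$ large, and then $\eps$ small, we
make the difference arbitrarily small.

For $p>d$ we have $W^{1,p}\subset C^0$, so it suffices to find a non-empty
$C^0$-open set of bounding forms in the homotopy class. There is a contact form
$\alpha$ such that $\rmd\alpha$ can be joined to $\omega$ through $2$-forms of
maximal rank. This is due to Lutz and Martinet for $d=3$, see
\cite[Chapter~4]{geig08}, and to Borman, Eliashberg and Murphy~\cite{bem15} in
general. Let $\omega'$ be a closed $2$-form such that $\omega'/C$ is sufficiently
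$C^0$-close to $\rmd\alpha$ for some $C>0$. For small $\delta$, the form
$\omega'+\rmd(t\alpha)$ is symplectic on $M\times[0,\delta]$. Along $\{t=\delta\}$
it has a compatible almost complex structure that preserves $\ker\alpha$ and is
tamed there by~$\rmd\alpha$. So that boundary component is convex, and $\omega'$ is
bounding. This condition on $\omega'$ is $C^0$-open. For large $C$ it holds for
$C\,\rmd\alpha+\omega$, which is homotopic to $\omega$ by~(H).\qed

\end{document}
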